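\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\kk}{\bm{k}}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\acl}{acl}

\title{Higher Distality in Henselian Valued Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the characterization of distal henselian valued fields due to Aschenbrenner, Chernikov, Gehret, and Ziegler to $n$-distality for every $n$, and to the strong Erd\H os--Hajnal property. NIP is not assumed, and the residue field and the value group may each carry arbitrary additional structure. The main tool is that every henselian valued field of characteristic zero is distal relative to its value group and residue rings. We also show that $n$-distal pure ordered abelian groups, and strongly $n$-distal nontrivially valued henselian fields, are distal.
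\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Simon's distal theories \cite{Simon} are the NIP theories without a stable part. Walker \cite{Walker} made them the first level of two hierarchies, the $n$-distal and the strongly $n$-distal theories. For $n\geq 2$ these classes include stable theories as well as theories with the independence property. Higher distality has been linked to hypergraph regularity \cite{CW,Tong}, much as distality is linked to the strong Erd\H os--Hajnal property \cite{CS}.

\medskip\noindent
The basic result on distal valued fields is the main theorem of Aschenbrenner, Chernikov, Gehret, and Ziegler \cite{ACGZ}. It says that a henselian valued field is distal exactly when it is finitely ramified with distal residue field and value group, and likewise for the existence of distal expansions. Okura \cite{Okura} has since determined the distal ordered abelian groups, and shown that all ordered abelian groups have distal expansions. At the higher levels, Chernikov and Westhead \cite{CW} proved that infinite fields definable in strongly $n$-distal NIP theories have characteristic zero, and conjectured that $n$-distal pure fields are distal.

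Our purpose is to establish the theorem of \cite{ACGZ} at every level of the hierarchy. The original proof uses NIP and a reduction to sequences of single elements, so we take a different route.

\medskip\noindent
Let $K$ be a valued field with valuation $v$, value group $\Gamma$, and residue field $\kk$. It is \emph{finitely ramified} if $\{\gamma\in\Gamma:0\leq\gamma\leq vN\}$ is finite for each integer $N\geq1$. We give $K$ the sorts $K$, $\Gamma$, $\kk$, and $\kk^\times/(\kk^\times)^m$ for $m\geq 2$, as in \cite[Section~5.4]{ACGZ}. The power class sorts count as part of the structure $\kk$. Each of $\kk$ and $\Gamma$ may carry arbitrary additional structure, which is then also part of $K$.

\begin{mainthm}
Let $K$ be a henselian valued field and $n\geq1$. Let $\mathcal P$ be any one of the following properties: being $n$-distal; having an $n$-distal expansion; having the strong Erd\H os--Hajnal property. Then $K$ has $\mathcal P$ if and only if
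\begin{enumerate}
\item $K$ is finitely ramified, and
\item $\Gamma$ and $\kk$ have $\mathcal P$.
\end{enumerate}
These conditions force $\kk$ to be finite or of characteristic zero.
\end{mainthm}

\noindent
Imaginary sorts do not affect distality \cite[Corollary~1.27]{ACGZ}, so for $n=1$ the first two choices of $\mathcal P$ give the theorem of \cite{ACGZ}. Every level of the hierarchy occurs among henselian valued fields with additional structure on $\Gamma$ (Section~\ref{sec:example}).

\medskip\noindent
In Section~\ref{sec:prelim} we define what it means for a theory to be distal over a family $D$ of sorts. We show that $n$-distality and the strong Erd\H os--Hajnal property then pass from $D$ to the whole structure. In Section~\ref{sec:charp} we prove that no $n$-distal structure interprets an infinite field of positive characteristic. This removes both ``strongly'' and ``NIP'' from the result of \cite{CW}, and gives the necessity of (1). In Section~\ref{sec:oag} we show that $n$-distal pure ordered abelian groups are distal.

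\medskip\noindent
Section~\ref{sec:relative} contains the source of the sufficiency of (1) and (2). It is a statement with no hypothesis on $\kk$, on $\Gamma$, or on the ramification.

\begin{thmintro}
Every henselian valued field of characteristic zero is distal over its value group, its residue rings $\OO/N\mm$, and their power class sorts.
\end{thmintro}

\noindent
The closest earlier results concern algebraically closed valued fields. Bays and Martin \cite{BM} obtained distal cell decompositions over subfields with finite residue field. Tartarotti \cite[Theorem~3.19]{Tartarotti} introduced a notion of distality relative to a sort, and proved that ACVF is distal relative to its residue field. We use our own formulation of relative distality and do not compare the two. Our proof treats all variables at once, by linear algebra.

\medskip\noindent
In Section~\ref{sec:main} we prove the Main Theorem. We deduce that the conjecture of Chernikov and Westhead passes from $\kk$ to the pure valued field $(K,\OO)$. We also show that the strong hierarchy collapses: a strongly $n$-distal nontrivially valued henselian field is distal. We have not removed the hypothesis of henselianity. For $n\geq2$ we do not know whether the power class sorts can always be omitted.

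\subsection*{Conventions and notations}
We fix $n\geq1$, and let $m$, $N$ range over positive integers. Languages may be many-sorted, tuples are finite, and expansions add no sorts. We write $\M_x$ for the set of tuples from $\M$ of the same sorts as $x$. In a field we put $0^{-1}=0$. The valuation ring of $K$ is $\OO$, with maximal ideal $\mm$. We tacitly adjoin $\infty$ to the sort $\Gamma$ and $0$ to the power class sorts.

\section{Preliminaries on Higher and Relative Distality}\label{sec:prelim}

\noindent
\emph{In this section and the next, $T$ is a complete theory with monster model $\M$.}

\subsection{Higher distality}
Call a sequence $(a_i)_{i\in\Q}$ in $\M_x$ \textbf{almost indiscernible} if $(a_i)_{i\neq j}$ is indiscernible for each $j\in\{0,\dots,n\}$. The following definitions are from \cite{Walker}; by compactness, nothing is lost by using $\Q$ as index set.

\begin{definition}
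$T$ is \textbf{$n$-distal} if every almost indiscernible sequence is indiscernible. $T$ is \textbf{strongly $n$-distal} if the following holds for all sequences $(a_i)_{i\in\Q}$ and tuples $b_1,\dots,b_n$: if $(a_i)_{i\neq0}$ is indiscernible over $b_1\cdots b_n$, and $(a_i)_{i\in\Q}$ is indiscernible over any $n-1$ of the $b_j$, then $(a_i)_{i\in\Q}$ is indiscernible over $b_1\cdots b_n$.
\end{definition}

\begin{fact}[\cite{Walker}; see also {\cite[Section~2]{CW}}]\label{fact:walker}
For $n=1$ both notions coincide with distality. Strongly $n$-distal theories are $n$-distal, and \textup{(}Chernikov\textup{)} $n$-distal theories are $n$-dependent.
\end{fact}

\noindent
Clearly $n$-distality survives naming parameters, and passing to the structure induced on some of the sorts. It also survives adding finite imaginary sorts. Indeed, an almost indiscernible sequence is constant on such sorts, and an indiscernible sequence is indiscernible over $\acl^{\mathrm{eq}}(\emptyset)$.

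\medskip\noindent
We say that $T$ has the \textbf{strong Erd\H os--Hajnal property} (SEH) if for each formula $\varphi(x;y)$ there is $\delta>0$ such that any finite families $A$ in $\M_x$ and $B$ in $\M_y$ have subfamilies $A'$, $B'$ of relative size at least $\delta$ with $\varphi$ constant on $A'\times B'$. Families may have repetitions; this makes no difference, as one sees by adding dummy variables. The formulas with this property are closed under boolean combinations, and SEH passes to interpretable structures. It implies NIP, since a formula with the independence property encodes large random bipartite graphs.

\subsection{Distality over a family of sorts}
Let $D$ be a family of sorts. We regard $D$ as a structure, with all the relations that are $\emptyset$-definable in $\M$. A \emph{$D$-function} is an $\emptyset$-definable function with values in a finite product of sorts from $D$.

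\begin{definition}
$T$ is \textbf{distal over $D$} if the following two conditions hold.
\begin{enumerate}
\item[(D1)] Every formula $\chi(u;y)$ with $u$ in the sorts of $D$ is equivalent to $\psi(u,h(y))$ for some formula $\psi$ and $D$-function $h$.
\item[(D2)] For every formula $\varphi(x;y)$ there is a $D$-function $g(y,z_1,\dots,z_r)$ such that for each $a\in\M_x$ and finite nonempty $B\subseteq\M_y$, some $c\in B^r$ satisfies
\[
g(b',c)=g(b,c)\ \Longrightarrow\ \models\varphi(a;b')\leftrightarrow\varphi(a;b)
\qquad(b\in B,\ b'\in\M_y).
\]
\end{enumerate}
\end{definition}

\noindent
Condition (D1) is a uniform version of stable embeddedness. Condition (D2) is modeled on the strong honest definitions of \cite{CSimon}.

\begin{theorem}\label{thm:transfer}
If $T$ is distal over $D$ and $D$ is $n$-distal, then $T$ is $n$-distal.
\end{theorem}

\begin{proof}
Let $(a_i)_{i\in\Q}$ be almost indiscernible. Put $J=\Q\setminus\{0,\dots,n\}$ and $A=\{a_i:i\in J\}$. Call a formula $\varphi(x_0,\dots,x_n)$ over $A$ \emph{generic} if it holds of $(a_{l_0},\dots,a_{l_n})$ whenever each $l_j\in J$ is close enough to $j$. As $(a_i)_{i\in J}$ is indiscernible, either $\varphi$ or $\neg\varphi$ is generic. It suffices to show that $(a_0,\dots,a_n)$ satisfies every generic formula, since an increasing tuple of indices omitting one of $0,\dots,n$ already has the correct type.

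\medskip\noindent
\emph{Claim. If $\varphi$ is generic and $j\leq n$, there is an $A$-definable function $g_j(x_j)$ with values in $D$ such that the following formula is generic:}
\begin{equation}\label{eq:saturate}
\forall y\,\big(g_j(y)=g_j(x_j)\rightarrow\varphi(x_0,\dots,x_{j-1},y,x_{j+1},\dots,x_n)\big).
\end{equation}
Take disjoint open intervals $U_i\ni i$ of $\Q$, for $i=0,\dots,n$, containing no index of a parameter of $\varphi$. Fix $l_i\in U_i\cap J$ for $i\neq j$. Apply (D2) with $x_j$ in the role of $y$, and with $a$ consisting of the $a_{l_i}$ ($i\neq j$) and the parameters of $\varphi$. Let $g$ and $r$ be as in (D2), and let $B$ consist of the terms indexed by a set of $r+1$ points of $U_j\cap J$. We obtain $c=(a_{m_1},\dots,a_{m_r})$ and an index $l_j$ different from all $m_s$ such that \eqref{eq:saturate}, with $g(y,c)$ for $g_j(y)$, holds of $(a_{l_0},\dots,a_{l_n})$.

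By indiscernibility this remains true if we move $m_1,\dots,m_r,l_j$ within $U_j\cap J$ preserving their order. Move those $m_s$ below $l_j$ to the left of $j$, and the others to the right of $j$. Then $l_j$ may be any point of $J$ close enough to $j$. So $g_j(y)=g(y,c)$, with the new $c$, proves the claim.

\medskip\noindent
Let $\varphi$ be generic. Apply the claim for $j=0,\dots,n$ in turn, each time to the formula produced by the previous step. We find that $\chi(g_0(x_0),\dots,g_n(x_n))$ is generic, where
\[
\chi(u_0,\dots,u_n)\ :=\ \forall y_0\cdots\forall y_n\Big(\bigwedge_j g_j(y_j)=u_j\rightarrow\varphi(y_0,\dots,y_n)\Big).
\]
By (D1), $\chi(u)$ is equivalent to $\psi(u,e)$, where $\psi$ has no parameters and $e$ is an $A$-definable tuple from $D$.

Shrink the $U_j$ so that they avoid the indices of all parameters used so far. Choose increasing bijections $\alpha_j\colon\Q\to U_j$ with $\alpha_j(j)=j$, and set
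\[
d_t=\big(g_0(a_{\alpha_0(t)}),\dots,g_n(a_{\alpha_n(t)}),e\big)\qquad(t\in\Q).
\]
For $j\leq n$ the sequence $(d_t)_{t\neq j}$ is computed from $(a_i)_{i\neq j}$, and is therefore indiscernible. Since $D$ is $n$-distal, $(d_t)_{t\in\Q}$ is indiscernible. The statement
\[
\psi\big(g_0(a_{\alpha_0(t_0)}),\dots,g_n(a_{\alpha_n(t_n)}),e\big)
\]
holds for $t_j=j+\frac12$ by genericity. Hence it holds for $t_j=j$, and this gives $\models\varphi(a_0,\dots,a_n)$.
\end{proof}

\begin{prop}\label{prop:SEH}
If $T$ is distal over $D$ and $D$ has SEH, then $T$ has SEH.
\end{prop}

\begin{proof}
We first recall the usual density form of SEH. Let $\psi$ have SEH with constant $\delta$, and let $\eta>0$. Any rectangle splits into one on which $\psi$ is constant, of relative size at least $\delta^2$, and two others. Iterate this $s$ times on the leftover rectangles, where $(1-\delta^2)^s\leq\eta/2$. If $\psi$ has density at least $\eta$ on the original rectangle, we find that it holds throughout a subrectangle of relative size at least $\eta/2^{s+1}$.

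Now let $\varphi$, $g$, $r$ be as in (D2), and let $A$, $B$ be nonempty finite families. Pick $a$ from $A$ and $b_0,\dots,b_r$ from $B$, uniformly and independently. There is a map $\nu\colon\{1,\dots,r\}\to\{0,\dots,r\}$ such that, with probability at least $\eta=(r+1)^{-r}$, the tuple $c=(b_{\nu(1)},\dots,b_{\nu(r)})$ is as in (D2) for $a$ and $\{b_0,\dots,b_r\}$. Some index is not a value of $\nu$. Conditioning on $c$, we obtain a fixed $c$ such that, for a fraction at least $\eta$ of the pairs $(a,b)\in A\times B$, the formula $\varphi(a;y)$ is constant on the fiber of $g(y,c)$ through $b$.

Replacing $\varphi$ by $\neg\varphi$ if necessary, a fraction at least $\eta/2$ of the pairs satisfy $\chi(g(b,c);a,c)$, where
\[
\chi(u;x,z)\ :=\ \forall y\,\big(g(y,z)=u\rightarrow\varphi(x;y)\big).
\]
Write $\chi$ as $\psi(u,h(x,z))$ by (D1). Apply the density form of SEH to $\psi$ and the families $(g(b,c))_{b\in B}$ and $(h(a,c))_{a\in A}$. This gives a rectangle on which $\varphi$ holds, of relative size bounded below in terms of $\varphi$ alone.
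\end{proof}

\section{Fields of Positive Characteristic}\label{sec:charp}

\noindent
As in \cite[Section~6]{CW}, we combine Artin--Schreier closedness with the discrepancy bound for generalized inner products from \cite{BHK}. In place of the regularity lemma used in \cite{CW}, we construct an almost indiscernible sequence at random.

\begin{fact}\label{fact:AS}\mbox{}
\begin{enumerate}
\item \textup{(Hempel \cite{Hempel})} An infinite $n$-dependent field of characteristic $p>0$ is Artin--Schreier closed, that is, $x\mapsto x^p-x$ is surjective on it.
\item \textup{(Boissonneau \cite[Section~3.3]{Boissonneau})} If an $n$-dependent field has a henselian valuation whose residue field is infinite of positive characteristic, then this residue field is Artin--Schreier closed.
\end{enumerate}
\end{fact}

\noindent
Let $q$ be a prime power, $d=2^{n+2}$, and $X=\F_q^d$. Define $P\colon X^{n+1}\to\F_q$ by
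\[
P(x_0,\dots,x_n)=\sum_{l=1}^d x_{0l}x_{1l}\cdots x_{nl}.
\]
A \emph{cylinder intersection} is a set $C_0\cap\dots\cap C_n\subseteq X^{n+1}$ such that membership in $C_j$ does not depend on $x_j$. Probabilities refer to the uniform measure. We include the standard proof of the bound we need.

\begin{lemma}\label{lem:discrepancy}
For each cylinder intersection $C$,
\[
\big|\Pr(C\cap\{P=0\})-\Pr(C)/q\big|\leq n^2/q^2.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a nontrivial additive character of $\F_q$. Applying the Cauchy--Schwarz inequality once in each variable, and using that $P$ is multilinear, we get
\[
\big|\mathbb E\,1_C\,\chi(P)\big|^{2^{n+1}}\leq\mathbb E\,\chi\big(P(x_0-x_0',\dots,x_n-x_n')\big)=\mathbb E\,\chi(P).
\]
Averaging over $x_0$ shows that $\mathbb E\,\chi(P)$ is the probability that $x_{1l}\cdots x_{nl}=0$ for all $l$. This is at most $(n/q)^d$. Now use that the indicator of $P=0$ is the average of $\chi(P)$ over all $q$ characters.
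\end{proof}

\begin{theorem}\label{thm:charp}
If $T$ is $n$-distal or has SEH, then $\M$ interprets no infinite field of positive characteristic.
\end{theorem}

\begin{proof}
Suppose $F$ is such a field; we name the parameters of the interpretation. By Facts~\ref{fact:walker} and \ref{fact:AS}(1), $F$ is Artin--Schreier closed. So is its subfield of elements algebraic over the prime field, which is therefore infinite. Thus $F$ contains $\F_q$ for arbitrarily large $q$. We identify the elements of $X=\F_q^d$ with chosen representatives in $\M$. The relation $P=0$ is then given by a formula independent of $q$.

Take $n=1$ in Lemma~\ref{lem:discrepancy}. For fixed $\delta>0$ and large $q$, every rectangle of measure at least $\delta^2$ meets both $\{P=0\}$ and its complement. So SEH fails.

To refute $n$-distality, we find an almost indiscernible sequence with
\begin{equation}\label{eq:witness}
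P(a_0,\dots,a_n)=0,\qquad P(a_{n+1},\dots,a_{2n+1})\neq0.
\end{equation}
Fix a finite set $\Phi$ of formulas and a finite set $I\subseteq\Q$ containing $0,\dots,2n+1$. Choose $a_i\in X$ ($i\in I$) uniformly and independently. Let $E$ be the event that $(a_i)_{i\in I\setminus\{j\}}$ is $\Phi$-indiscernible for each $j\in\{0,\dots,n\}$. By compactness, it suffices to show that $E$ is compatible with \eqref{eq:witness} for large $q$.

By Ramsey's theorem there is $L$, independent of $q$, such that every sequence of length $L$ has a $\Phi$-indiscernible subsequence of length $|I|$. Applying this to a random sequence gives $\Pr(E)\geq\varepsilon:=\binom{L}{|I|}^{-1}$. Once the $a_i$ with $i\notin\{0,\dots,n\}$ are fixed, $E$ is a cylinder intersection in $(a_0,\dots,a_n)$. Hence
\[
\Pr\big(E\text{ and }P(a_0,\dots,a_n)=0\big)\geq\varepsilon/q-n^2/q^2.
\]
The two values of $P$ in \eqref{eq:witness} are independent, so both vanish with probability at most $(1/q+n^2/q^2)^2$. For large $q$ this is smaller than the displayed bound.
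\end{proof}

\begin{cor}\label{cor:ramified}
Suppose $T$ is $n$-distal or has SEH, and $K$ is a henselian valued field interpretable in $\M$. Then $K$ is finitely ramified, and each of $K$, $\kk$ is finite or of characteristic zero.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:charp} we need only prove finite ramification when $\ch K=0$ and $\kk$ is finite of characteristic $p$. Suppose $[0,vp]$ is infinite. Then for each $m$ there is $\gamma>0$ with $m\gamma\leq vp$. By saturation, the largest convex subgroup of $\Gamma$ not containing $vp$ is nontrivial. The corresponding coarsening of $v$ is henselian. Its residue field has characteristic $p$ and carries a nontrivial valuation with finite residue field $\kk$. So it is infinite and not Artin--Schreier closed, contradicting Fact~\ref{fact:AS}(2).
\end{proof}

\section{Higher Distality in Ordered Abelian Groups}\label{sec:oag}

\noindent
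\emph{In this section $G$ is an ordered abelian group without additional structure, and a monster model of its theory.} For a convex subgroup $C$ of $G$, let $C^{[m]}$ be the intersection of the groups $C'+mG$ over all convex subgroups $C'\supsetneq C$. Empty intersections equal $G$. Let $1_C\in G$ lift the least positive element of $G/C$ if there is one, and let $1_C=0$ otherwise.

For a prime $p$ and $a\notin pG$ there is a largest convex subgroup $H$ with $a\notin H+pG$. These subgroups form a uniformly definable chain $\mathcal S_p$.

\begin{fact}\label{fact:oag}\mbox{}
\begin{enumerate}
\item \textup{(Cluckers--Halupczok \cite{CH}; see \cite[Fact~3.12]{ACGZ})} Two tuples from $G$ have the same type provided they agree on the sign of $\ell(x)-k1_C$ in $G/C$ and on the conditions
\begin{equation}\label{eq:congruences}
\ell(x)-k1_C\in C+q^rG,\qquad \ell(x)\in C^{[q^m]}+q^rG,
\end{equation}
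for all $\Z$-linear forms $\ell$, convex subgroups $C$, primes $q$, integers $k$, and $m\geq r\geq1$.
\item \textup{(\cite[Lemmas~2.2 and 2.4]{CH})} For $H\in\mathcal S_p$ and $s\geq1$, the group $H^{[p^s]}$ is the intersection of the $H'+p^sG$ with $H\subsetneq H'\in\mathcal S_p$.
\item \textup{(Okura \cite{Okura})} $G$ is distal iff for each prime $p$ there is a finite bound on the sizes of the groups $H^{[p]}/(H+pG)$ with $H\in\mathcal S_p$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{thm:oag}
If $G$ is $n$-distal, then $G$ is distal.
\end{theorem}

\begin{proof}
Suppose $G$ is not distal. By Fact~\ref{fact:oag}(3) and saturation there are $p$ and $H\in\mathcal S_p$ with $V_1$ infinite, where $V_s=(H^{[p^s]}+pG)/(H+pG)$. We read $H^{[p^\infty]}$ and $p^\infty G$ as intersections over all finite exponents. Put
\[
E_s=H^{[p^{s+1}]}+pG\quad(s<\infty),\qquad E_\infty=H+\Z1_H+pG,
\]
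so that $E_\infty\subseteq E_s$. We first find $s\in\{1,2,\dots,\infty\}$, a convex subgroup $H'\supsetneq H$, and families $(x_i)_{i\in\Q}$, $(w_i)_{i\in\Q}$ with the following properties.
\begin{enumerate}
\item[(a)] The $x_i$ lie in $H'\cap H^{[p^s]}$, are divisible by all integers prime to $p$, and are $\F_p$-linearly independent modulo $E_s$.
\item[(b)] The $w_i$ lie in $p^sG$, and $\ell(w)\notin H'$ for each nonzero form $\ell$. If $s<\infty$ and $p^e$ exactly divides $\ell$, then $\ell(w)\notin H'+p^{e+s+1}G$.
\end{enumerate}

If all $V_s$ are infinite, take $s=\infty$. Saturation provides the $x_i$, since multiplication by integers prime to $p$ preserves independence. Let $H'$ be the convex subgroup they generate. Take for the $w_i$ divisible elements outside $H'$ in distinct archimedean classes.

Otherwise take $s$ with $V_s/V_{s+1}$ infinite. By Fact~\ref{fact:oag}(2), the members of $\mathcal S_p$ above $H$ form a nonempty set without least element. Saturation gives $H'\in\mathcal S_p$ above $H$ with infinitely many members of $\mathcal S_p$ above it. Then $G/(H'+pG)$ is infinite. Since $H^{[p^s]}=(H'\cap H^{[p^s]})+p^sG$, we obtain (a) as before. For (b), let $w_i=p^sz_i$ with the $z_i$ independent modulo $H'+pG$.

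In both cases, by Ramsey's theorem and compactness, we may take $(w_i)$ indiscernible over all the $x_i$.

\medskip\noindent
\emph{Claim. For finite $I\subseteq\Q$, the type of $(y_i+w_i)_{i\in I}$ is the same for all families $(y_i)_{i\in I}$ satisfying \textup{(a)}.}

\smallskip\noindent
We check the conditions of Fact~\ref{fact:oag}(1) for $\ell(y)+\ell(w)$, where $\ell=p^e\ell_0$ and $\ell_0\not\equiv0\bmod p$. If $C\supseteq H'$, then $\ell(y)\in C$ plays no role. So let $C\subsetneq H'$. Then $1_C\in H'$, and the sign in question is that of $\ell(w)$. If $q\neq p$, or if $q=p$ and $r\leq e$, then $\ell(y)\in q^rG$ plays no role in \eqref{eq:congruences}. If $q=p$ and $r>e+s$, both conditions fail by (b), because $C^{[p^m]}\subseteq H'+p^rG$.

This leaves $q=p$ and $e<r\leq e+s$. Now $\ell(w)\in p^rG$ can be ignored. If $C\supsetneq H$, then $\ell(y)\in C+p^rG$ can be ignored too. Either condition for $C\subsetneq H$, or the first condition for $C=H$, would put $p^e\ell_0(y)$ in $H+\Z1_H+p^rG$. As $H+\Z1_H$ is convex, this would give $\ell_0(y)\in E_\infty$, contrary to (a).

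Finally consider the second condition for $C=H$. It holds if $m\leq e+s$. If $m>e+s$, it would give $\ell_0(y)\in H^{[p^{m-e}]}+p^{r-e}G\subseteq E_s$, so it fails. None of these outcomes depends on $y$, and the claim follows.

\medskip\noindent
Put $y_n=x_0+\dots+x_{n-1}$, put $y_i=x_i$ for $i\neq n$, and let $a_i=y_i+w_i$. For each $j\in\{0,\dots,n\}$ the family $(y_i)_{i\neq j}$ satisfies (a). So for increasing tuples $\bm i$, $\bm i'$ of equal length avoiding $j$, the indiscernibility of $(w_i)$ and the claim give
\[
y_{\bm i}+w_{\bm i}\ \equiv\ y_{\bm i}+w_{\bm i'}\ \equiv\ y_{\bm i'}+w_{\bm i'}.
\]
Thus $(a_i)$ is almost indiscernible. It is not indiscernible, because $a_0+\dots+a_{n-1}-a_n$ lies in $pG$ and $a_1+\dots+a_n-a_{n+1}$ does not.
\end{proof}

\section{Relative Distality in Henselian Valued Fields}\label{sec:relative}

\noindent
\emph{In this section $K$ is a henselian valued field of characteristic zero, possibly with additional structure on $\kk$ and on $\Gamma$.}

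\subsection{Eliminating field quantifiers}
Let $R_N=\OO/N\mm$. Let $\res_N\colon K\to R_N$ be the residue map on $\OO$ and zero elsewhere. Let $C_{m,N}$ consist of $0$ and the cosets $z(K^\times)^m$ with $0\leq vz\leq vN$. Define $\rho_{m,N}\colon K\to C_{m,N}$ by
\[
\rho_{m,N}(z)=\begin{cases}z(K^\times)^m&\text{if }vz\in[0,vN]+m\Gamma,\\0&\text{otherwise.}\end{cases}
\]
Hensel's Lemma gives $1+m^2\mm\subseteq(K^\times)^m$, so $C_{m,N}$ is a quotient of $R_{m^2N}$. In the notation of \cite[Section~5.5]{ACGZ}, $C_{m,N}$ is $S^m_{m^2N}$ and $\rho_{m,N}$ is $\res^m_{m^2N}$; see \cite[Lemma~5.20]{ACGZ}.

Let $D$ consist of the sorts $\Gamma$, $R_N$, $C_{m,N}$, and let $\bm K$ be the field sort together with $D$. The \emph{primitives of $D$} are the given structures on $\Gamma$ and $\kk=R_1$, the ring operations of the $R_N$, the maps $R_N\to\Gamma$ induced by $v$ (with $0\mapsto\infty$), and the projections $R_{mN}\to R_N$ and $R_{m^2N}\to C_{m,N}$. A \emph{special term} is one of
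\[
v(p(x)),\qquad\res_N(p(x)/q(x)),\qquad\rho_{m,N}(p(x))\qquad\quad(p,q\in\Z[x]).
\]

\begin{fact}[{\cite[Theorems~5.15 and 5.21, Remark~5.22]{ACGZ}}]\label{fact:QE}
Let $x$ be in the field sort and $u$ in the sorts of $D$. Every formula $\varphi(x,u)$ is equivalent in $\bm K$ to $\psi(\sigma_1(x),\dots,\sigma_r(x),u)$, where the $\sigma_i$ are special terms and $\psi$ uses only the sorts and primitives of $D$.
\end{fact}

\noindent
Free variables of sort $C_{m,N}$ do not appear in the cited statements; one handles them by pulling back to $R_{m^2N}$.

\begin{lemma}\label{lem:D}
Suppose $K$ is finitely ramified, and $\kk$ is finite or of characteristic zero. Then each $\emptyset$-definable relation on $D$ is a boolean combination of relations $\emptyset$-definable in $\Gamma$ and relations on the other sorts of $D$. If $\kk$ is finite, these other sorts are finite. If $\ch\kk=0$, they are the sorts of $\kk$, and the relations on them are $\emptyset$-definable in $\kk$.
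\end{lemma}

\begin{proof}
If $\ch\kk=0$, then $R_N=\kk$ and $C_{m,N}=\kk^\times/(\kk^\times)^m\cup\{0\}$. If $\kk$ is finite, finite ramification makes each $R_N$ finite. The only primitives linking $\Gamma$ to the other sorts are the maps $R_N\to\Gamma$. Each takes finitely many values, all $\emptyset$-definable in $\Gamma$. Now apply Fact~\ref{fact:QE} and induction on $\psi$.
\end{proof}

\subsection{Sums without cancellation}
The next lemma holds in any valued field. Its proof is the maximal determinant argument familiar from Auerbach bases. For related results on convex sets over valued fields, see \cite{CM}.

\begin{lemma}\label{lem:basis}
Let $\lambda$ be a linear form on a $K$-vector space spanned by a finite set $B$. There is a basis $c_1,\dots,c_r\in B$ such that each $b=\sum_jt_jc_j\in B$ satisfies
\[
v\big(t_j\lambda(c_j)\big)\geq v\big(\lambda(b)\big)\qquad(j=1,\dots,r).
\]
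\end{lemma}

\begin{proof}
Fix a determinant function on the space. Among the bases contained in $B$, consider those with the greatest number of members in $\ker\lambda$. Choose one of these minimizing
\[
v\big(\det(c_1,\dots,c_r)\big)-\sum_{\lambda(c_j)\neq0}v\big(\lambda(c_j)\big).
\]
Let $b=\sum t_jc_j\in B$, and suppose $t_j\lambda(c_j)\neq0$. Replacing $c_j$ by $b$ gives another basis, so $\lambda(b)\neq0$ by the first choice. The replacement changes the displayed quantity by $v(t_j)+v(\lambda(c_j))-v(\lambda(b))$, which is therefore nonnegative.
\end{proof}

\begin{theorem}\label{thm:relative}
The theory of $\bm K$ is distal over $D$.
\end{theorem}

\begin{proof}
We may take $\bm K$ to be a monster model. Condition (D1) is immediate from Fact~\ref{fact:QE}.

By the same fact, the truth value of $\varphi(a;y)$ depends only on the components of $y$ in $D$ and on finitely many special terms in the field components of $(a,y)$. In (D2) we can include the former in $g$, and we can concatenate finitely many functions $g$ and tuples $c$. So we may assume that $x$, $y$ are in the field sort. It then suffices to prove (D2) with the conclusion $F(a,b')=F(a,b)$, where
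\[
F(x,y)=\big(v(p),\ \rho_{m,N}(p),\ \res_N(p/q)\big),\qquad p,q\in\Z[x,y].
\]
Replacing $N$ by a multiple only refines $F$, so we assume $m^2\mid N$.

\medskip\noindent
\emph{Step 1: expanding $p$ and $q$.}
Let $\mu(y)\in K^d$ list $1$ and the monomials in $y$ occurring in $p$ or $q$. For $z=(z_1,\dots,z_d)$ define $t(y,z)\in K^d$ as follows. If $\mu(y)$ is not in the span of the $\mu(z_j)$, put $t(y,z)=0$. Otherwise let $t(y,z)$ be the unique vector $t$ such that $\mu(y)=\sum t_j\mu(z_j)$, and $t_j=0$ whenever $\mu(z_j)$ is in the span of its predecessors. The function $t$ is $\emptyset$-definable. Since $\mu(y)\neq0$, we have $t(y,z)\neq0$ exactly when $\mu(y)$ is in the span. In that case
\[
p(x,y)=\sum_jt_j(y,z)\,p(x,z_j),
\]
and likewise for $q$.

Let $a$ and $B$ be given. Both $p(a,y)$ and $q(a,y)$ are linear forms in $\mu(y)$. Apply Lemma~\ref{lem:basis} to each of them and the set $\mu(B)$. Lift the two bases to $B$, and pad them at the end with repetitions, to get $c',c''\in B^d$. For $j\leq d$ put
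\begin{align*}
\tau_j(y)&=t_j(y,c'),&u_j(y)&=p(a,c'_j)\,\tau_j(y),\\
\tau_{d+j}(y)&=t_j(y,c''),&u_{d+j}(y)&=q(a,c''_j)\,\tau_{d+j}(y).
\end{align*}
For $b\in B$ we then have
\begin{equation}\label{eq:nocancel}
p(a,b)=\sum_{j\leq d}u_j(b),\qquad v(p(a,b))=\min_{j\leq d}v(u_j(b)),
\end{equation}
and the same for $q$ with the indices $j>d$.

\medskip\noindent
\emph{Step 2: the function $g$.}
For $i,j\leq2d$, choose $c_{ij}\in B$ so that $(u_i/u_j)(c_{ij})$ lies in $\OO\setminus\{0\}$ and has the least possible value. Choose $c_i\in B$ with $\rho_{m,N}(u_i(c_i))\neq0$. When a choice is impossible, take any element of $B$. Let $c$ list $c'$, $c''$, and all $c_{ij}$ and $c_i$. Let $g(y,c)$ list
\[
v(\tau_i(y)),\qquad
\res_N\!\left(\frac{\tau_i(y)\,\tau_j(c_{ij})}{\tau_j(y)\,\tau_i(c_{ij})}\right),\qquad
\rho_{m,N^{m+1}}\!\left(\frac{\tau_i(y)}{\tau_i(c_i)}\right).
\]
The tuple $a$ does not occur here, so $g$ is a $D$-function of $(y,c)$ depending only on $F$.

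Let $b\in B$ and $g(b',c)=g(b,c)$. Then $t(b',c')$ and $t(b',c'')$ are nonzero, so the expansions of $p$ and $q$ as sums of the $u_j$ are valid at $b'$. We claim that for all $i,j$:
\begin{enumerate}
\item[(i)] $v(u_i(b'))=v(u_i(b))$;
\item[(ii)] $\res_N((u_i/u_j)(b'))=\res_N((u_i/u_j)(b))$;
\item[(iii)] if $\rho_{m,N}(u_i(b))\neq0$, then $u_i(b')\in u_i(b)(K^\times)^m$.
\end{enumerate}
Part (i) is clear. By (i), both sides of (ii) vanish unless $(u_i/u_j)(b)\in\OO\setminus\{0\}$. In that case, for $y\in\{b,b'\}$, the element $(u_i/u_j)(y)$ is the product of $(u_i/u_j)(c_{ij})$ and the fraction whose residue is recorded in $g$. Both factors lie in $\OO$ by the choice of $c_{ij}$, which gives (ii). Under the hypothesis of (iii), the value of $\tau_i(b)/\tau_i(c_i)=u_i(b)/u_i(c_i)$ lies in
\[
[-vN,vN]+m\Gamma\ \subseteq\ [0,(m+1)vN]+m\Gamma.
\]
So $g(b,c)$ records its class modulo $(K^\times)^m$, which gives (iii).

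\medskip\noindent
\emph{Step 3: recovering $F$.}
If $p(a,b)=0$, then $u_j(b)=0$ for all $j\leq d$ by \eqref{eq:nocancel}. Hence $p(a,b')=0$ by (i), and we are done.

Otherwise take $i\leq d$ with $v(u_i(b))=v(p(a,b))$. For $y\in\{b,b'\}$ write
\[
p(a,y)=u_i(y)\,\varepsilon(y),\qquad\varepsilon(y)=\sum_{j\leq d}(u_j/u_i)(y).
\]
All summands lie in $\OO$, and $\varepsilon(b)$ is a unit. By (ii), $\varepsilon(b')\in\varepsilon(b)(1+N\mm)$. Since $1+N\mm\subseteq(K^\times)^m$, parts (i) and (iii) show that $v(p)$ and $\rho_{m,N}(p)$ agree at $(a,b)$ and $(a,b')$.

In the same way, either $q$ vanishes at both points, or $q(a,y)=u_j(y)\varepsilon^*(y)$ with units satisfying $\varepsilon^*(b')\in\varepsilon^*(b)(1+N\mm)$. In the latter case
\[
\res_N(p/q)=\res_N(u_i/u_j)\cdot\res_N(\varepsilon/\varepsilon^*)
\]
at both points. So $\res_N(p/q)$ agrees as well, by (ii).
\end{proof}

\section{Higher Distality in Henselian Valued Fields}\label{sec:main}

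\noindent
\emph{In this section $K$ is a henselian valued field, with sorts and additional structure as in the introduction.}

\subsection{Proof of the Main Theorem}
If $K$ has $\mathcal P$, apply Corollary~\ref{cor:ramified} to $K$ or to its $n$-distal expansion. This shows that $K$ is finitely ramified, and that $K$ and $\kk$ are each finite or of characteristic zero. Conversely, suppose (1) and (2) hold. Then $\kk$ is finite or of characteristic zero by Theorem~\ref{thm:charp}. If $\ch K=p>0$, then $vp=\infty$, so (1) forces $\Gamma=\{0\}$, and $K$ is finite.

Finite $K$ are trivial. So in both directions we may assume that $\ch K=0$ and that Lemma~\ref{lem:D} applies. By that lemma, $K$ and $\bm K$ differ only by finite or repeated sorts. The structure induced on $\Gamma$ is the given one, and the same holds for $\kk$ unless $\kk$ is finite. Hence $n$-distality and SEH pass from $K$ to $\Gamma$ and $\kk$.

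Suppose $\Gamma$ and $\kk$ are $n$-distal, and take an almost indiscernible sequence in $D$. Its components in $\Gamma$ form an indiscernible sequence. So do its other components, which are constant if $\kk$ is finite. By Lemma~\ref{lem:D} the whole sequence is indiscernible. Thus $D$ is $n$-distal, and so is $K$ by Theorems~\ref{thm:relative} and \ref{thm:transfer}.

If $\Gamma$ and $\kk$ have SEH, then $D$ has SEH by Lemma~\ref{lem:D}. So $K$ has SEH by Theorem~\ref{thm:relative} and Proposition~\ref{prop:SEH}.

Finally, an $n$-distal expansion of $K$ induces $n$-distal expansions of $\Gamma$ and $\kk$. Given such expansions of $\Gamma$ and $\kk$, take them as the additional structure on $K$ and apply the case already proved. \qed

\subsection{The one-sorted language}
We write $(K,\OO)$ for the structure induced on the field sort alone. Suppose $K$ is a finitely ramified monster model of characteristic zero. Let $\Delta$ be the convex subgroup of $\Gamma$ generated by all $vN$. It is trivial or infinite cyclic, and its elements are $\emptyset$-definable. Put $\dot\mm=\{z\in K:vz>\Delta\}$. Then $\OO/\dot\mm$ is a domain of characteristic zero. By saturation it is uncountable, since it either equals $\kk$ or contains some $\Z_p$.

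\begin{prop}\label{prop:onesorted}
If $(K,\OO)$ is $n$-distal, then $K$ is finitely ramified, and $\Gamma$ and the one-sorted residue field are $n$-distal. The converse holds if all $\kk^\times/(\kk^\times)^m$ are finite.
\end{prop}

\begin{proof}
The converse follows from the Main Theorem. For the first statement, by Corollary~\ref{cor:ramified} we may assume that $K$ is a monster model to which Lemma~\ref{lem:D} applies. It suffices to find sections of the valuation, and of the residue map when $\ch\kk=0$, which preserve equality of types. Such sections lift almost indiscernible sequences to almost indiscernible sequences.

If $\ch\kk=0$, henselianity gives a field embedding $\kk\to\OO$ splitting the residue map. Special terms at the lift of a tuple are $\emptyset$-definable functions of that tuple, so Fact~\ref{fact:QE} applies.

By saturation $\OO^\times$ is pure-injective, so $v$ has a section $s\colon\Gamma\to K^\times$ which is a group morphism. If $\Delta\neq\{0\}$, we may prescribe $s$ on its generator, as $\Delta$ is pure in $\Gamma$. We choose for it a uniformizer whose image in $\OO/\dot\mm$ is transcendental. Then the nonzero elements of the ring $\Z[s\Delta]$ have values in $\Delta$.

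Let $\gamma$ be a tuple from $\Gamma$ and $p\in\Z[x]$. Group the monomials of $p(s\gamma)$ according to their values modulo $\Delta$. We find that either $p(s\gamma)=0$, or
\[
p(s\gamma)\in e\cdot s(\ell(\gamma))\cdot(1+\dot\mm)
\]
with $0\neq e\in\Z[s\Delta]$ and $\ell$ a $\Z$-linear form. The alternative, as well as $e$ and $\ell$, can be read off from the type of $\gamma$. This type also determines whether a linear form in $\gamma$ equals a given $\delta\in\Delta$, or is congruent to it modulo $m\Gamma$. Hence it determines the values of all terms $\res_N(p/q)$ and $\rho_{m,N}(p)$ at $s\gamma$, and the joint type of the values $v(p(s\gamma))$. By Fact~\ref{fact:QE} and Lemma~\ref{lem:D}, it determines the type of $s\gamma$.
\end{proof}

\noindent
Chernikov and Westhead \cite[Conjecture~5.10]{CW} conjecture that $n$-distal pure fields are distal. The corresponding statement for henselian valued fields reduces to the residue field.

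\begin{cor}
Suppose $K$ carries no additional structure and $(K,\OO)$ is $n$-distal. Then $\Gamma$ is distal and the field $\kk$ is $n$-distal. If the conjecture holds for $\kk$, then $(K,\OO)$ is distal.
\end{cor}

\begin{proof}
Combine Proposition~\ref{prop:onesorted}, Theorem~\ref{thm:oag}, and the Main Theorem for $n=1$.
\end{proof}

\noindent
In particular, $n$-distality and distality coincide for pure henselian valued fields whose residue field is finite, real closed, or $p$-adically closed.

\subsection{Strong $n$-distality}
For strong $n$-distality the collapse occurs even in the presence of additional structure. The reason is that a parameter from $\kk$ or $\Gamma$ can be split into $n$ field elements, any $n-1$ of which carry no information about it.

\begin{theorem}\label{thm:strong}
Suppose $\Gamma\neq\{0\}$. Then $K$ is strongly $n$-distal if and only if it is distal.
\end{theorem}

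\begin{proof}
Distal theories are clearly strongly $n$-distal. Conversely, let $K$ be a strongly $n$-distal monster model, where $n\geq2$. By Fact~\ref{fact:walker} and Corollary~\ref{cor:ramified}, Lemma~\ref{lem:D} applies. Suppose $K$ is not distal. By the Main Theorem and \cite[Corollary~1.27]{ACGZ}, one of the one-sorted structures $\kk$, $\Gamma$ is not distal; call it $F$.

Failure of distality is witnessed by a single parameter \cite[Proposition~1.10]{ACGZ}. So there are an indiscernible sequence $(a_i)_{i\in\Q}$ of tuples from $F$ and an element $c\in F$ such that $(a_i)_{i\neq0}$ is $c$-indiscernible and $(a_i)_{i\in\Q}$ is not. In particular $c\notin\acl(\emptyset)$. It suffices to find $b_1,\dots,b_n\in K$ such that:
\begin{enumerate}
\item[(a)] $c$ is definable over $b_1\cdots b_n$;
\item[(b)] each relation on $F$ definable over $b_1\cdots b_n$ is $c$-definable in $F$;
\item[(c)] each relation on $F$ definable over $n-1$ of the $b_j$ is $\emptyset$-definable in $F$.
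\end{enumerate}
Indeed, these contradict strong $n$-distality. By Fact~\ref{fact:QE} and Lemma~\ref{lem:D}, we can check (b) and (c) by computing the special terms with values in $F$ or its power class sorts.

\medskip\noindent
\emph{Case 1: $F=\kk$.} Then $\ch\kk=0$ and $c$ is transcendental. Lift $c$ to $t\in\OO$, so that nonzero elements of $\Z[t]$ are units. By saturation choose $b_1,\dots,b_{n-1}\in\bigcap_m(K^\times)^m$ with negative, $\Z$-linearly independent values. Put $b_n=t-b_1-\dots-b_{n-1}$. Then (a) holds.

Each nonzero element of $\Z[b_1,\dots,b_n]=\Z[t][b_1,\dots,b_{n-1}]$ is the product of a nonzero element of $\Z[t]$, a monomial in $b_1,\dots,b_{n-1}$, and an element of $1+\mm$. So the relevant special terms take values in $\Q(c)$ and its power classes. This gives (b).

If we omit $b_n$, the same computation gives values in $\Q$ and its power classes. If we omit $b_j$ with $j<n$, the remaining elements generate the same ring as $b_j-t$ and the $b_i$ with $i\neq j,n$. Since $b_j-t\in b_j(1+\mm)$, the computation is again the same. This gives (c).

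\medskip\noindent
\emph{Case 2: $F=\Gamma$.} We may assume $c>0$, so $c>\Delta$. Take $t\in K$ with $vt=c$, and $b_1,\dots,b_{n-1}\in\OO$ with algebraically independent images in $\OO/\dot\mm$. Put $b_n=t-b_1-\dots-b_{n-1}$, so that (a) holds. Any $n-1$ of $b_1,\dots,b_n$ have algebraically independent images. Nonzero polynomials in them therefore have values in $\Delta$, which gives (c). It follows that nonzero elements of $\Z[b_1,\dots,b_{n-1}][t]$ have values in $\Delta+\Z c$, which gives (b).
\end{proof}

\subsection{Every level occurs}\label{sec:example}
Let $n\geq2$, and let $S$ be the countable generic ordered $n$-uniform hypergraph with a least element $o$ adjoined. It eliminates quantifiers in a language whose relations have arity at most $n$, so it is $n$-distal. It is not $(n-1)$-dependent.

Let $\Gamma=\bigoplus_{s\neq o}\Q$. For $x\in\Gamma$ let $w(x)$ be the largest element of the support of $x$, with $w(0)=o$. Order $\Gamma$ by the sign of the coordinate at $w(x)$. Then
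\begin{equation}\label{eq:max}
w(x+y)=\max(wx,wy)\qquad(x,y\geq0).
\end{equation}
Put $w^+(x)=w(\max(x,0))$.

\begin{lemma}
The theory of $(\Gamma,S,w)$ is distal over $S$, and it induces no new structure on $S$.
\end{lemma}

\begin{proof}
Work in a monster model, and let $\sigma$ be an automorphism of $S$. We claim that the isomorphisms between finite-dimensional ordered $\Q$-subspaces of $\Gamma$ which are compatible with $\sigma$ form a back-and-forth system. To extend one from $A$ to $x\notin A$, it suffices by saturation to match the signs and values of $x-a$ for finitely many $a\in A$. By \eqref{eq:max}, only the nearest neighbors $a_1<x<a_2$ among these matter. If $w(x-a_1)=w(a_2-x)$, use the midpoint of their images. Otherwise, or if there is only one neighbor, start from the image of the neighbor at smaller $w$-distance and add an element of the required sign and value.

Hence each formula is equivalent to a formula of $S$ applied to its $S$-variables and to terms $w^+(\ell(x))$ with $\ell$ a $\Z$-linear form. This gives (D1) and the statement on induced structure.

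For (D2) it suffices to control a single term $w^+(\ell(a)-\ell'(y))$. Choose $c_1,c_2\in B$ with $\ell'(c_1)\leq\ell(a)$ as large as possible and $\ell'(c_2)>\ell(a)$ as small as possible; choose arbitrarily if there is no candidate. By \eqref{eq:max}, the four values $w^+(\pm\ell'(y-c_i))$ serve as $g(y,c)$.
\end{proof}

\noindent
Equip $\Gamma$ with the relations of $S$ pulled back along $w$. By Theorem~\ref{thm:transfer} it is $n$-distal. By the Main Theorem, the Hahn field $\mathbb R(\!(t^\Gamma)\!)$ with this structure on its value group is $n$-distal. It is not $(n-1)$-dependent, so it has no $(n-1)$-distal expansion. By Theorem~\ref{thm:strong} it is not strongly $m$-distal for any $m$.

\medskip\noindent
A positive answer to the following question would remove the finiteness hypothesis from Proposition~\ref{prop:onesorted}.

\begin{problem}
Let $n\geq2$, and let $\kk$ be a one-sorted $n$-distal expansion of a field. Does $\kk$ remain $n$-distal when the sorts $\kk^\times/(\kk^\times)^m$ are added?
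\end{problem}

\end{document}
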